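# Exact logarithmic term in the entanglement entropy of random partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic term in the entanglement entropy of critical free fermions when each site of a cube of side $L$ is assigned to the subsystem independently with probability $p$. For finite-range hopping models in any dimension $D$ and at any filling, and for the critical Kitaev chain, we prove that the mean entropy is $a(p)L^D+b(p)L^{D-1}\ln L+o(L^{D-1}\ln L)$. The prefactor $b(p)$ is expressed exactly through an effective-medium coefficient on the Fermi surface. At half filling a duality gives $b(1/2)=1/12$ for the chain and $b(1/2)=1/6$ for the square lattice. Two conjectures drawn from numerical data turn out to be false. In $1D$ the ratio of $b(p)$ to the central charge is not universal, and in $2D$ the prefactor is not linear above the percolation threshold. For Rényi entropies of integer order $n\ge2$ the prefactor is analytic in $p$ on all of $[0,1]$.

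## I. Introduction

In a conformally invariant chain with central charge $c$, an interval of length $L$ has entanglement entropy $(c/3)\ln L$ to leading order [1]. For fermions with a Fermi surface in $D$ dimensions the growth is $L^{D-1}\ln L$, with a coefficient given by Widom's formula [2]. This formula has been proved in the continuum [3] and extended to matrix-valued symbols [4]. Trace expansions are also known for random operators with rapidly decaying kernels, where no logarithm appears [5].

Subsystems made of many pieces behave differently. A sublattice has extensive entropy [6]. Randomly selected sites were used by Vijay and Fu to study the entanglement spectrum of topological phases [7].

Roósz, Kovács and Iglói [8] considered critical states and kept each site of a cube with probability $p$. From bounds, low-order expansions and simulations in $D=1,2$ they inferred a volume term $a(p)L^D$ and a correction $b(p)L^{D-1}\ln L$. They proposed that in $1D$ one has $b(p)=(c/3)f(p)$ with a model-independent function $f$, whose determination they left open. For the square lattice they conjectured that $b'(p)$ increases up to the site percolation threshold $p_c\approx0.593$ and is constant above it. We know of no later analytic treatment. The theorems of Refs. [3–5] do not apply, because the selection varies on the lattice scale and the correlations decay slowly.

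Here we prove the two-term expansion in every dimension, obtain an exact formula for $b(p)$, and use it to disprove both conjectures.

Section II defines the models and states the main result, which is derived in Sec. III. Duality and analyticity are the subject of Sec. IV, and Sec. V treats the limits $p\to0$ and $p\to1$. The three models of Ref. [8] are examined in Sec. VI, and Sec. VII contains a discussion. Technical estimates are proved in the Appendices.

## II. Models and methods

### A. Fermionic models

We consider one-band hopping models on $\mathbb Z^D$ whose dispersion $\varepsilon(k)$, measured from the Fermi level, is a real trigonometric polynomial taking both signs. The Fermi sea is $\Gamma=\{\varepsilon<0\}$ and the filling is $\rho=|\Gamma|/(2\pi)^D$. The correlation matrix is the projection $P$ with kernel $P(x-y)$ and symbol $\hat P(k)=\sum_rP(r)e^{-ik\cdot r}=1_\Gamma(k)$.

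For the critical Kitaev chain the Majorana correlation function is $\gamma(r)=2(-1)^r/[\pi(2r+1)]$ [8]. Its symbol is $e^{ik/2}$, and we take

$$\hat P(k)=\frac12\begin{pmatrix}1&e^{ik/2}\\ e^{-ik/2}&1\end{pmatrix},\qquad |k|<\pi .\tag{1}$$

The number of components per site is denoted by $m$, so $m=1$ for hopping models and $m=2$ here. The Pauli matrices are $\tau_{x,y,z}$.

In both cases $\hat P=P_-+\Delta1_\Gamma$, where $\Delta=P_+-P_-$ and the symbols $0\le P_\pm(k)\le1$ are smooth. For hopping models $P_+=1$ and $P_-=0$. For the Kitaev chain we set $\Gamma=(0,\pi)$ and let $P_\pm$ be smooth periodic extensions of $\hat P$ from $\Gamma$ and from its complement. Then $\Delta(0)=0$ and $P_\pm(\pi)=(1\mp\tau_y)/2$.

Let $\omega_x\in\{0,1\}$, $x\in\mathbb Z^D$, be independent with mean $p$, and let $\chi$ be multiplication by $\omega_x$. Let $\Pi$ project onto $\Lambda=\{1,\dots,L\}^D$, and put $T=\chi P\chi$ and $T_L=\Pi T\Pi$. The entropy of the selected sites in $\Lambda$ is [9]

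$$S=\frac1m\operatorname{Tr}h(T_L),\qquad h(t)=-t\ln t-(1-t)\ln(1-t).\tag{2}$$

We define a measure $\nu$ on the Fermi surface by

$$\int\phi\,d\nu=\frac1{2\pi^2}\sum_{j=1}^D\int\frac{dk_\perp}{(2\pi)^{D-1}}\sum_{k_j}\phi(k).\tag{3}$$

Here $k_\perp$ collects the components other than $k_j$, and the inner sum runs over the jumps of $1_\Gamma$ at fixed $k_\perp$. Thus $d\nu$ is proportional to the usual weight $\sum_j|n_j|\,dA$ of Widom's formula. Its total mass $|\nu|$ is $1/\pi^2$ for the nearest-neighbour and Kitaev chains, and $2/\pi^2$ for the half-filled square lattice. A bar denotes the average with respect to $\nu/|\nu|$.

### B. Effective medium and main result

Lattice translations act unitarily on square-integrable $\mathbb C^m$-valued functions of $\omega$. We write them as $U_x=e^{i\kappa\cdot x}$, with $U_x\omega_0=\omega_x$. The products $\prod_{x\in B}(\omega_x-p)$ over finite nonempty sets $B$ are orthogonal and are permuted freely by translations. Hence $\kappa$ has absolutely continuous spectrum on functions of mean zero.

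Let $\mathcal P_k$ be the projection that equals $\hat P(k+\kappa)$ on functions of mean zero and vanishes on constants. For real $w$ we define a positive $m\times m$ matrix $\sigma=\sigma(k;w,p)$ by

$$\langle v,\sigma v\rangle=\min_{\phi\in\operatorname{Ran}\mathcal P_k}\mathbb E\big[e^{w\omega_0}|v+\phi|^2\big].\tag{4}$$

This is the variational problem for the conductivity of a two-phase composite [10], with gradient fields replaced by fields whose momenta lie in the Fermi sea. The choice $\phi=0$ and the inequality $\mathbb E|v+\phi|^2\ge|v|^2$ show that $\sigma$ lies between $1$ and $e^w$.

Throughout, $\lambda=e^w-1$. The minimiser $\psi=v+\phi$ satisfies $\mathcal P_k(e^{w\omega_0}\psi)=0$, that is, $\phi=-\lambda\mathcal P_k\omega_0\psi$. Since $\sigma v=\mathbb E[e^{w\omega_0}\psi]$, we have

$$\sigma=1+\lambda\,\mathbb E\big[\omega_0(1+\lambda\omega_0\mathcal P_k\omega_0)^{-1}\omega_0\big].\tag{5}$$

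This expression is analytic in the strip $|\operatorname{Im}w|<\pi$. It is bounded on compact subsets of the strip, uniformly in $k$ and $p$.

For hopping models we set $u=\ln\sigma$. For the Kitaev chain, the reflection symmetry $\tau_x\hat P(-k)\tau_x=\hat P(k)$ makes $\sigma(\pi)$ commute with $\tau_x$. We call its eigenvalues $\sigma_\pm=e^{u_\pm}$ and define $u^2$ by

$$\tanh^2(u/2)=\tanh(u_+/2)\tanh(u_-/2).\tag{6}$$

No Fermi-surface average is needed in this case.

**Theorem.** *For all these models and all $p\in[0,1]$,*

$$\mathbb ES=a(p)L^D+b(p)L^{D-1}\ln L+o(L^{D-1}\ln L),\tag{7}$$

*where $a(p)=m^{-1}\mathbb E\operatorname{tr}h(T)(0,0)$ and*

$$b(p)=\frac{\pi^2|\nu|}{3m}f(p),\qquad f(p)=\frac{3}{2\pi^2}\int_{-\infty}^{\infty}\frac{\overline{u^2}}{4\sinh^2(w/2)}\,dw .\tag{8}$$

*For $D\ge2$ the expansion (7) also holds almost surely for $S$ itself.*

At $p=1$ we have $u^2=w^2$ and $f=1$, which is the known result for the full cube. In $1D$ our $f$ is the function introduced in Ref. [8].

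## III. Derivation of the asymptotic formula

We write $\mathcal N=L^{D-1}\ln L$ and $H=\Pi P(1-\Pi)$. The Hilbert–Schmidt norm is $\|\cdot\|_2$, singular values are $s_i$, and $K$ denotes constants independent of $L$.

Let $P_\Gamma$ be the scalar projection with symbol $1_\Gamma$, and put $C=\Pi P_\Gamma\Pi$ and $H_\Gamma=\Pi P_\Gamma(1-\Pi)$. We identify symbols with their convolution operators. Two facts about the undiluted cube are proved in Appendix A:

$$\|H\|_2^2\le\sum_is_i(H)^{1/2}\le K\mathcal N,\tag{9}$$

$$\lim_{L\to\infty}\frac1{\mathcal N}\operatorname{Tr}\big[\phi\,C^nH_\Gamma H_\Gamma^*\big]=\int\phi\,d\nu\int_0^1t^n\,dt .\tag{10}$$

The second holds for every continuous symbol $\phi$ and every $n\ge0$.

### A. Generating function

We use the counting-statistics representation of the entropy [11],

$$h(t)=\int_{-\infty}^\infty\frac{\ln(1+\lambda t)-wt}{4\sinh^2(w/2)}\,dw .$$

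Both sides vanish at $t=0,1$ and have the same second derivative, as is seen from $dw/[4\sinh^2(w/2)]=d\lambda/\lambda^2$. It follows that

$$\mathbb ES-a(p)L^D=\frac1m\int_{-\infty}^\infty\frac{F_L(w)\,dw}{4\sinh^2(w/2)},\tag{11}$$

$$F_L=\mathbb E\operatorname{Tr}\big[\ln(1+\lambda T_L)-\Pi\ln(1+\lambda T)\Pi\big].$$

Put $G=(1+\lambda T)^{-1}$ and $G_L=(1+\lambda T_L)^{-1}$. Block inversion gives

$$\Pi(G-G_L)\Pi=\lambda^2G_L\,\chi H\chi\,G\,\chi H^*\chi\,G_L .$$

The mean trace of the left side is $\lambda\partial_\lambda F_L$. In terms of the scattering matrices $\mathcal T=\lambda\chi G$ and $\mathcal T_L=\lambda\chi\Pi G_L$ we therefore have

$$\partial_\lambda F_L=\mathbb E\operatorname{Tr}\big[(\partial_\lambda\mathcal T_L)\,H\,\mathcal T\,H^*\big].\tag{12}$$

By Eq. (9), $|F_L|\le K|w|^2\mathcal N$ on compact subsets of the strip, uniformly in $p$.

We also need a bound for large real $w$. Let $A=1+\lambda T$ for $w>0$ and $A=e^{-w}(1+\lambda T)$ for $w<0$, so that $A\ge1$. Then $F_L=\int_0^\infty\mathbb E\operatorname{Tr}X_x\,dx$, where, on the range of $\Pi$,

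$$X_x=\Pi(A+x)^{-1}\Pi-(\Pi A\Pi+x)^{-1}=-(\Pi A\Pi+x)^{-1}\Pi A(1-\Pi)(A+x)^{-1}\Pi .$$

The first form gives $s_i(X_x)\le(1+x)^{-1}$, and the second gives $s_i(X_x)\le e^{|w|}s_i(H)(1+x)^{-2}$. Taking the geometric mean and using Eq. (9), we obtain

$$|F_L(w)|\le Ke^{|w|/2}\mathcal N .\tag{13}$$

### B. Averaging over the partitions

Call a bounded sequence of operators $X_L$ *negligible* if, for every $\epsilon>0$, it is the sum of a sequence of norm at most $\epsilon$ and a sequence of rank $O(L^{D-1})$. Negligible sequences form a two-sided ideal. By Eq. (9) they satisfy $\|X_LH\|_2=o(\sqrt{\mathcal N})$.

For a continuous symbol $\phi$, approximation by trigonometric polynomials shows that $[\phi,\Pi]$ is negligible and that $\|[\phi,H_\Gamma]\|_2=o(\sqrt{\mathcal N})$.

In Appendix B we prove the following for $|\lambda|,|\lambda'|\le1/4$.

**(i)** The two scattering matrices can be averaged separately:

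$$\Phi_L:=\mathbb E\operatorname{Tr}\big[\mathcal T_L(\lambda)H\mathcal T(\lambda')H^*\big]=\operatorname{Tr}\big[\mathbb E\mathcal T_L(\lambda)\,H\,\mathbb E\mathcal T(\lambda')\,H^*\big]+o(\mathcal N).$$

**(ii)** The averages obey Dyson equations,

$$\mathbb E\mathcal T=(1+\Sigma P)^{-1}\Sigma,\qquad\mathbb E\mathcal T_L=(1+\Sigma_LP)^{-1}\Sigma_L ,\tag{14}$$

with $\|\Sigma\|,\|\Sigma_L\|\le1/3$. The operator $\Sigma$ has the continuous symbol $\sigma(k)-1$. Moreover $\Sigma_L=\Pi\Sigma_L\Pi$, and $\Sigma_L-\Pi\Sigma\Pi$ is negligible.

### C. Evaluation of the trace

For $0\le t\le1$ introduce the symbols $P_t=P_-+t\Delta$ and $\Theta_t=(1+\Sigma P_t)^{-1}\Sigma$. Then $\mathbb E\mathcal T=\Theta_1P_\Gamma+\Theta_0(1-P_\Gamma)$.

Smoothness of $P_\pm$ gives $\|H-\Delta H_\Gamma\|_2^2=O(L^{D-1})$. Since $P_\Gamma$ and $\Pi$ are projections, $H_\Gamma P_\Gamma H_\Gamma^*=(1-C)H_\Gamma H_\Gamma^*$. Hence, up to $o(\mathcal N)$ in trace norm,

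$$H\,\mathbb E\mathcal T\,H^*=\Delta\big[\Theta_1(1-C)+\Theta_0C\big]\Delta\,H_\Gamma H_\Gamma^* .$$

The Neumann series for $\mathbb E\mathcal T_L$ in Eq. (14) converges uniformly in $L$. Modulo negligible sequences, continuous symbols commute with $\Pi$ and $C$. The $n$th term of the series is therefore the polynomial $(-\Sigma P_t)^n\Sigma$ with $t^j$ replaced by $C^j\Pi$. Applying Eq. (10) term by term, we find

$$\frac{\Phi_L}{\mathcal N}\to\int d\nu\int_0^1dt\,\operatorname{tr}\Big\{\Theta_t(\lambda)\,\Delta\big[(1-t)\Theta_1(\lambda')+t\Theta_0(\lambda')\big]\Delta\Big\}.\tag{15}$$

The functions $\Phi_L/\mathcal N$ are analytic and uniformly bounded. We may thus differentiate in $\lambda$ and then set $\lambda'=\lambda$, as Eq. (12) requires.

The result is a total derivative. Let $\ell_t=\ln\det(1+\Sigma P_t)$ and $g_t=(1+P_t\Sigma)^{-1}P_t$. Then

$$\partial_\lambda\ell_t=\operatorname{tr}[g_t\,\partial_\lambda\Sigma],\qquad\partial_\lambda\Theta_t=(1+\Sigma P_t)^{-1}(\partial_\lambda\Sigma)(1+P_t\Sigma)^{-1},$$

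and the resolvent identity gives

$$g_s-g_t=(1+P_t\Sigma)^{-1}\big[(s-t)\Delta-(s-t)^2\Delta\Theta_s\Delta\big](1+\Sigma P_t)^{-1}.$$

Add this identity for $s=1$ and $s=0$ with weights $t$ and $1-t$. The terms linear in $\Delta$ cancel, and the differentiated integrand of Eq. (15) is seen to equal

$$\frac{\partial_\lambda[\ell_t-t\ell_1-(1-t)\ell_0]}{t(1-t)} .$$

Now $\ell_t-\ell_0=\ln\det(1-t+tM)$ with $M=(1+\Sigma P_-)^{-1}(1+\Sigma P_+)$. Differentiation with respect to $x$ shows that

$$\int_0^1\frac{\ln(1-t+te^x)-tx}{t(1-t)}\,dt=\frac{x^2}2 .$$

Thus, for small $w$,

$$F(w):=\lim_{L\to\infty}\frac{F_L(w)}{\mathcal N}=\frac12\int\operatorname{tr}(\ln M)^2\,d\nu .\tag{16}$$

For hopping models $M=\sigma$. For the Kitaev chain $M(0)=1$. At $k=\pi$ we use an eigenbasis of $P_+$ in which

$$\sigma=\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix},\qquad M=\frac1\alpha\begin{pmatrix}\alpha^2-\beta^2&-\beta\\ \beta&1\end{pmatrix},\qquad\alpha\pm\beta=\sigma_\pm .$$

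The eigenvalues of $M$ are $e^{\pm u}$ with $\cosh u=(1+\sigma_+\sigma_-)/(\sigma_++\sigma_-)$, which is Eq. (6). In every case, therefore,

$$F(w)=\tfrac12|\nu|\,\overline{u^2}.\tag{17}$$

By Vitali's theorem $F_L/\mathcal N$ converges to an analytic function in the whole strip. The right side of Eq. (17) is real analytic by Eq. (5), so the equality holds for all real $w$. The bounds of Sec. III A justify dominated convergence in Eq. (11). This proves Eqs. (7) and (8).

For the last statement of the theorem, eigenvalue interlacing shows that changing one $\omega_x$ changes $S$ by at most $2\ln2$. The bounded-differences inequality [12] gives

$$\mathbb P\big(|S-\mathbb ES|>\epsilon\mathcal N\big)\le2\exp\big(-\epsilon^2L^{D-2}\ln^2L\big).$$

This is summable over $L$ for $D\ge2$, and the Borel–Cantelli lemma completes the proof.

## IV. Duality and analyticity

Exchanging selected and unselected sites in Eq. (4) gives

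$$\sigma(k;w,1-p)=e^w\sigma(k;-w,p).\tag{18}$$

A second relation adapts the argument of Keller and Dykhne for planar conductors [13]. Let the superscript $c$ refer to the projection $1-P$. The constants, $\operatorname{Ran}\mathcal P_k$ and $\operatorname{Ran}\mathcal P_k^c$ form an orthogonal decomposition. The minimiser in Eq. (4) is thus characterised by

$$\psi\in v+\operatorname{Ran}\mathcal P_k,\qquad e^{w\omega_0}\psi\in\sigma v+\operatorname{Ran}\mathcal P^c_k .$$

Read in the opposite order, these conditions say that $e^{w\omega_0}\psi$ is the minimiser for $1-P$ at parameter $-w$, with mean $\sigma v$. Hence

$$\sigma^c(k;-w,p)=\sigma(k;w,p)^{-1}.\tag{19}$$

Next we show that $F$ and $\sigma$ are jointly analytic in $w$ and $p$. (For homogenised elliptic coefficients, analyticity in a Bernoulli parameter was proved in Ref. [14].) The variable $z=\tanh(w/4)$ maps the strip onto the unit disc, so $F=\sum_jc_j(p)z^j$. The coefficient of $z^j$ in $F_L$ involves at most $j$ variables $\omega_x$ at a time. Hence $c_j$ is a polynomial of degree at most $j$.

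The bound following Eq. (12) gives $|c_j|\le K_rr^{-j}$ on $[0,1]$ for each $r<1$. By Bernstein's inequality, $|c_j|\le K_r(\beta/r)^j$ inside the ellipse with foci $0,1$ and parameter $\beta>1$. For given $|z|<1$ we can choose $\beta|z|<r<1$, so the series converges uniformly for $p$ in a complex neighbourhood of $[0,1]$. The same argument applies to Eq. (5).

For the Rényi entropy of integer order $n\ge2$, the function $h$ is replaced by

$$\frac{\ln[t^n+(1-t)^n]}{1-n}=\frac1{1-n}\sum_{j=-(n-1)/2}^{(n-1)/2}\ln\big(1-t+te^{2\pi ij/n}\big).$$

All the points $2\pi ij/n$ lie in the strip. An expansion of the form (7) therefore holds with

$$b_n(p)=\frac1{m(1-n)}\sum_{j=-(n-1)/2}^{(n-1)/2}F(2\pi ij/n),\tag{20}$$

and $b_n$ is real analytic on $[0,1]$.

## V. Behaviour near $p=0$ and $p=1$

Equation (5) gives $\sigma=1+p\lambda[1+\lambda P(0)]^{-1}+O(p^2)$ at fixed real $w$; see Appendix C. To insert this into Eq. (8) we need a bound that holds for all $w$. In Appendix D we prove

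$$|u|\le Kp\,|w|\,e^{|w|/3},\tag{21}$$

uniformly in $p$ and on the Fermi surface. Dominated convergence then applies.

For hopping models $P(0)=\rho$, and

$$\lim_{p\to0}\frac{f(p)}{p^2}=\frac3{2\pi^2}\int_{-1}^\infty\frac{d\lambda}{(1+\lambda\rho)^2}=\frac{3}{2\pi^2\rho(1-\rho)} .\tag{22}$$

Near $p=1$ we put $q=1-p$. Equation (18) yields the exact relation

$$f(1-q)=1+f(q)-\frac3{\pi^2}\int_{-1}^\infty w\,\bar u(w,q)\,\frac{d\lambda}{\lambda^2},\tag{23}$$

and hence

$$f'(1)=\frac3{\pi^2}\int_{-1}^\infty\frac{\ln(1+\lambda)\,d\lambda}{\lambda(1+\lambda\rho)}=\frac32+\frac3{2\pi^2}\ln^2\frac{\rho}{1-\rho}.\tag{24}$$

For the Kitaev chain $P(0)$ has eigenvalues $\rho_\pm=1/2\pm1/\pi$, and $u^2\sim u_+u_-$ as $p\to0$. Therefore

$$\lim_{p\to0}\frac{f^{\rm Kit}(p)}{p^2}=\frac3{2\pi^2}\int_{-1}^\infty\frac{d\lambda}{(1+\lambda\rho_+)(1+\lambda\rho_-)}=\frac3{2\pi}\ln\frac{\pi+2}{\pi-2}.\tag{25}$$

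## VI. Exact results for nearest-neighbour models

### A. $1D$ hopping model

The chain has $c=1$ at every filling, while the right sides of Eqs. (22) and (24) depend on $\rho$. Thus $f$ is not universal.

At half filling the reflection $k\mapsto\pi-k$ exchanges $\Gamma$ with its complement and fixes both Fermi points. The corresponding relabelling of sites, $x\mapsto-x$, preserves $\omega_0$ and the probability measure. At a Fermi point it turns $\mathcal P_k$ into $\mathcal P_k^c$, so $\sigma^c=\sigma$. Equations (18) and (19) become

$$u(-w,p)=-u(w,p),\qquad u(w,p)+u(w,1-p)=w .\tag{26}$$

In particular $u(w,1/2)=w/2$, and

$$f(1/2)=\tfrac14,\qquad b(1/2)=\tfrac1{12}.\tag{27}$$

The Rényi prefactors (20) are reduced by the same factor $1/4$. For small $p$, Eq. (22) gives $b\sim2p^2/\pi^2$, in agreement with the series of Ref. [8].

### B. Critical Kitaev chain

Universality also fails for the two chains compared in Ref. [8]. With the hopping chain at half filling, Eqs. (22) and (25) give

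$$\lim_{p\to0}\frac{b^{\rm Kit}(p)}{b^{\rm hop}(p)}=\frac\pi8\ln\frac{\pi+2}{\pi-2}\approx0.59 ,\tag{28}$$

which exceeds the ratio $1/2$ of the central charges.

At $p=1/2$ the deviation has the opposite sign. Since $1-P=\tau_zP\tau_z$, we have $\sigma^c_\pm=\sigma_\mp$. Equations (18) and (19) then give $u_++u_-=w$.

Expanding Eq. (5) gives $\sigma=1+p\lambda-p(1-p)\lambda^2P(0)+O(\lambda^3)$, so $u_+\ne u_-$ for small $w\ne0$. The function $\ln\tanh x$ is strictly concave for $x>0$. Equation (6) therefore implies $|u|\le|w|/2$, with strict inequality for small $w\neq0$. Consequently

$$b^{\rm Kit}(1/2)<\tfrac1{24}=\tfrac12\,b^{\rm hop}(1/2).\tag{29}$$

### C. $2D$ hopping model

At half filling the Fermi surface consists of the lines $k_1\pm k_2=\pi$ modulo $2\pi$. They are fixed pointwise by the maps $k\mapsto(\pi-k_2,\pi-k_1)$ and $k\mapsto(k_2+\pi,k_1+\pi)$, respectively. Both maps reverse the sign of $\cos k_1+\cos k_2$, and their linear parts are lattice symmetries. Equation (26) thus holds on the entire Fermi surface. With $b(1)=2/3$ we obtain

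$$b(1/2)=\tfrac16,\qquad b'(1)=1,\qquad b(p)\sim\frac{4p^2}{\pi^2}\quad(p\to0).\tag{30}$$

The last coefficient is twice the value quoted in Ref. [8].

If $b'$ were constant above $p_c$, Eq. (24) would force $f(1-q)=1-3q/2$ for small $q$. In Appendix C we prove instead that, for the half-filled chain and square lattice,

$$\limsup_{q\to0}\frac{f(1-q)-1+\frac32q}{q^2}\le-\frac{4}{3^D\pi^2}<0 .\tag{31}$$

So $b$ is not linear on any interval $(p_0,1)$, and the conjectured saturation does not occur. By Sec. IV, the Rényi prefactors $b_n$ have no singularity at $p_c$ or at any other $p$.

## VII. Discussion

The logarithmic term is governed by an effective medium, in which dilution replaces the counting field $w$ by $u$. Equation (4) involves all momenta of the Fermi sea. This is why $f$ depends on more than the low-energy theory.

### A. Origin of the nearly linear behaviour

For the half-filled chain and square lattice, the tangent to $f$ at $p=1$ passes exactly through the point $f(1/2)=1/4$. This makes an almost linear curve between the two points plausible.

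An approximation, not used in any proof above, points the same way. Bruggeman's self-consistent formula for a planar composite [10] reads $\sinh(u-w/2)=(2p-1)\sinh(w/2)$ and respects Eq. (26). Inserting it into Eq. (8) and changing the integration variable to $u$ gives

$$f'(p)\approx\frac6{\pi^2}\int_0^{u_\infty}\frac{u\,du}{\sinh u},$$

where $u_\infty=-\ln(1-2p)$ for $p<1/2$ and $u_\infty=\infty$ otherwise. In this approximation the slope rises to $3/2$ and stays there from $p=1/2$ on. This suggests that the crossover seen in Ref. [8] occurs where the density of selected sites reaches the particle density.

### B. Open problems

We have not excluded a weak singularity of the von Neumann prefactor at some interior value of $p$. Such a singularity could only come from the limit $|w|\to\infty$ in Eq. (8). The term of order $L^{D-1}$, which is the additive constant in $1D$, also remains to be determined.

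## Appendix A: The undiluted cube

We use two properties of $\Gamma$.

First, on almost every circle parallel to an axis, $\varepsilon$ has a bounded number of zeros. Hence $|\Gamma\triangle(\Gamma+\delta)|\le K|\delta|$.

Second, the set of points within distance $\delta$ of $\{\varepsilon=0\}$ has volume $O(\delta)$. This holds for bounded parts of real algebraic hypersurfaces [15], and tangent half-angle charts reduce our case to that one.

### 1. Proof of Eq. (9)

The first inequality follows from $\|H\|\le1$. For the second we give a lattice version of Sobolev's multiscale estimate [16]. The functional $\sum_is_i^{1/2}$ is subadditive.

Let $I$ be a lattice cube of side $\ell$, and let $\phi$ be a bounded symbol supported in a cube of side $K/\ell$. The operator $1_I\phi$ has a mixed kernel proportional to $1_I(x)e^{ik\cdot x}\phi(k)$. Expand $e^{i(k-k_0)\cdot(x-x_0)}$ to order $n$, where $x_0$ and $k_0$ are the centres of the cubes. This gives an approximation of rank $O(n^D)$ with error at most $K^n/n!$. Thus, for every $N$ and uniformly in $\ell$,

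$$s_i(1_I\phi)\le K_Ni^{-N}.\tag{A1}$$

Suppose also that $|\partial^\alpha\phi|\le K_\alpha\ell^{|\alpha|}$. Tile the lattice by cubes of side $\ell\le L$. For tiles $I,J$ offset by $\ell r$, integration by parts gives $\|1_I\phi1_J\|\le K_N(1+|r|)^{-N}$. The geometric mean with (A1) shows that $\sum_is_i(1_I\phi1_J)^{1/2}$ also decays faster than any power of $|r|$.

For given $r$, there are $O((1+|r|)(L/\ell)^{D-1})$ pairs in which $I$ meets $\Lambda$ and $J$ meets its complement. Hence

$$\sum_is_i\big(\Pi\phi(1-\Pi)\big)^{1/2}\le K(L/\ell)^{D-1}.\tag{A2}$$

Let $\hat P^{(j)}$ be obtained from $\hat P$ by mollifying $1_\Gamma$ on the scale $2^{-j}$, for $1\le2^j\le L$. The smooth symbol $\hat P^{(0)}$ contributes $O(L^{D-1})$.

The difference $\hat P^{(j)}-\hat P^{(j-1)}$ is supported within $K2^{-j}$ of $\{\varepsilon=0\}$. A smooth partition of unity splits it into $O(2^{j(D-1)})$ symbols to which (A2) applies with $\ell=2^j$. Each of the $O(\ln L)$ scales thus contributes $O(L^{D-1})$.

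The remainder splits into $O(L^{D-1})$ bounded symbols supported in cubes of side $1/L$. Each contributes $O(1)$ by (A1) with $I=\Lambda$. This proves Eq. (9).

### 2. Proof of Eq. (10)

In $D=1$ we use Basor's trace formula [17]. For a piecewise smooth symbol $\psi$ with finitely many jumps and one-sided limits $\psi_\pm$, it states that

$$\operatorname{Tr}\big[\Pi\psi^n\Pi-(\Pi\psi\Pi)^n\big]=\frac{\ln L}{2\pi^2}\sum_{\rm jumps}\int_0^1\frac{t\psi_+^n+(1-t)\psi_-^n-[t\psi_++(1-t)\psi_-]^n}{t(1-t)}\,dt+o(\ln L).$$

Take $\psi=\phi^{1/n}1_\Gamma$ with $\phi$ smooth and positive. The commutator of a smooth symbol with $\Pi$ has bounded trace norm, so the left side is $\operatorname{Tr}[\phi(C-C^n)]+O(1)$. Subtracting the formulas for consecutive $n$ and using $H_\Gamma H_\Gamma^*=C-C^2$ gives Eq. (10). Linearity and uniform approximation extend it to continuous $\phi$.

For $D\ge2$ we use a consequence of Parseval's identity. If a Hilbert-space-valued function on a torus obeys $\int\|Z(k+\delta)-Z(k)\|^2dk\le A|\delta|$, then its Fourier coefficients satisfy

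$$\sum_{|r|>R}\|Z_r\|^2\le KA/R\qquad(R\ge1).\tag{A3}$$

To see this, average the hypothesis over $|\delta|\le1/R$.

Let $\Pi_j$ project onto the slab $1\le x_j\le L$. For $i\ne j$, applying (A3) to $1_\Gamma$ gives

$$\|\Pi P_\Gamma(1-\Pi_i)(1-\Pi_j)\|_2^2\le L^{D-2}\sum_r|P_\Gamma(r)|^2\min(|r|,L)^2=O(L^{D-1}).$$

In $H_\Gamma H_\Gamma^*$ we may therefore replace $1-\Pi$ by $\sum_j(1-\Pi_j)$.

Fix $j$, write $\Pi=\Pi_j\Pi_\perp$, and put $Z^{(n)}=(\Pi_jP_\Gamma\Pi_j)^n\Pi_jP_\Gamma(1-\Pi_j)$. This operator is translation invariant in the transverse directions. Its fibres satisfy $\|Z^{(n)}(k_\perp)\|_2^2\le K\ln L$, because the sections of $\Gamma$ have boundedly many jumps.

The fibres also satisfy the hypothesis of (A3) in Hilbert–Schmidt norm, with $A=KL$. Indeed, after telescoping, each term contains $\Pi_j$ times the difference of two fibres of $P_\Gamma$. The squared norm of this factor is $L/2\pi$ times the length of the symmetric difference of the two sections. Consequently

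$$\|[\Pi_\perp,Z^{(n)}]\|_2^2\le KL^{D-1}\sum_r\|Z_r^{(n)}\|_2^2\min(1,|r|/L)=O\big(L^{D-1}\sqrt{\ln L}\big),$$

where we split the sum at $|r|=L/\sqrt{\ln L}$.

By induction, $C^n\Pi_\perp Z^{(0)}=Z^{(n)}\Pi_\perp$ up to $o(\sqrt{\mathcal N})$ in Hilbert–Schmidt norm. Up to $o(\mathcal N)$, direction $j$ thus contributes

$$L^{D-1}\int\frac{dk_\perp}{(2\pi)^{D-1}}\operatorname{Tr}\big[Z^{(0)*}\phi Z^{(n)}\big](k_\perp).$$

The one-dimensional result and dominated convergence give Eq. (10).

## Appendix B: Averages of the scattering matrices

Let $|\lambda|\le1/4$ and $V=\lambda1_B$, where $B\subset\mathbb Z^D$ is arbitrary. Put $W=(1+VP)^{-1}$ and $\widetilde W=(1+PV)^{-1}$. Both have norm at most $2$, and $\widetilde W^*$ is $W$ with $\lambda$ conjugated. The scattering matrix is $WV=V\widetilde W$.

Let $\iota_x:\mathbb C^m\to\ell^2(\mathbb Z^D;\mathbb C^m)$ be the embedding at site $x$. Let $\nabla_x$ be the difference between the values at $\omega_x=1$ and $\omega_x=0$. For two potentials $V,V'$ we have

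$$W'V'-V\widetilde W=W'(V'-V)\widetilde W,\qquad W'=W-W(V'-V)PW'.$$

Taking $V'-V=\pm\lambda\iota_x\iota_x^*$ gives

$$\nabla_x\mathcal T=W\iota_x\,c_x\,\iota_x^*\widetilde W,\qquad\|c_x\|\le1 ,\tag{B1}$$

where $W$ and $\widetilde W$ are evaluated at the given configuration. The same holds for $\mathcal T_L$.

The vectors $W\iota_0v$, with $B$ arbitrary, $|\lambda|\le1/4$ and $|v|\le1$, form a compact set. This is because the Neumann series makes them depend continuously on $B$ in the compact product topology.

Let $X^R$ denote the operator $X$ with its kernel multiplied by $\prod_j(1-|x_j-y_j|/R)_+$. It is a Fejér average of unitary conjugates of $X$, so $\|X^R\|\le\|X\|$. Compactness and translation covariance give

$$\|(W-W^R)\iota_x\|+\|(P-P^R)W\iota_x\|\le\epsilon_R\to0\qquad(R\to\infty),\tag{B2}$$

uniformly in $B$, $\lambda$ and $x$.

### 1. Proof of (i)

Let $\omega^s$ be obtained from $\omega$ by resampling each site of $\Lambda$ independently with probability $1-s$. Differentiating the joint law gives

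$$\frac d{ds}\mathbb E\operatorname{Tr}\big[\mathcal T_L(\omega)H\mathcal T(\omega^s)H^*\big]=p(1-p)\sum_{x\in\Lambda}\mathbb E\operatorname{Tr}\big[\nabla_x\mathcal T_L\,H\,\nabla_x\mathcal T\,H^*\big].$$

The values $s=1$ and $s=0$ give the two traces in (i). By (B1) and the Cauchy–Schwarz inequality, the sum is at most

$$K\|H\|_2\,\sup_{X,Y}\|\operatorname{diag}(X^*HY)\|_2 .$$

Here $X$ and $Y$ range over operators of the form $W$, and diag keeps the on-site blocks. By (B2),

$$\|\operatorname{diag}(X^*HY)\|_2\le4\epsilon_R\|H\|_2+\|\operatorname{diag}((X^R)^*HY^R)\|_2 .$$

The last term involves only entries $H(x,y)$ with $|x-y|_\infty\le2R$. At fixed $R$, only $O(L^{D-1})$ of these are nonzero, so this term is $O(L^{(D-1)/2})$. Letting $L\to\infty$ and then $R\to\infty$ proves (i).

### 2. Proof of (ii)

We use the standard projection formula for the self-energy; compare Ref. [18]. On random $\ell^2$ vectors, $\mathbb E$ and $Q=1-\mathbb E$ are orthogonal projections commuting with $P$. For $V=\lambda\chi$, define on deterministic vectors

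$$\Sigma=\mathbb E\,V(1+PQV)^{-1}.$$

Define $\Sigma_L$ in the same way with $V=\lambda\chi\Pi$. Both have norm at most $1/3$, and the following estimates apply to both, uniformly in $L$.

For deterministic $\varphi$ let $\psi=(1+PV)^{-1}\varphi$. Then $V\psi=\mathcal T\varphi$ and $(1+PQV)\psi=(1-P\,\mathbb E\mathcal T)\varphi$. This gives $\mathbb E\mathcal T=\Sigma(1-P\,\mathbb E\mathcal T)$, which is Eq. (14). It also gives

$$V(1+PQV)^{-1}\varphi=\mathcal T(1+P\Sigma)\varphi .$$

Let $\Sigma^{(R)}$ be defined with $P^R$ in place of $P$. The resolvent identity yields

$$\Sigma^{(R)}-\Sigma=\mathbb E\,V(1+P^RQV)^{-1}(P-P^R)\,Q\,\mathcal T(1+P\Sigma).$$

By the Efron–Stein inequality [12] and Eqs. (B1) and (B2),

$$\mathbb E\|(P-P^R)Q\mathcal T\varphi\|^2\le p(1-p)\,\epsilon_R^2\,\mathbb E\sum_x|\iota_x^*\widetilde W\varphi|^2\le\epsilon_R^2\|\varphi\|^2 .$$

Thus $\Sigma^{(R)}\to\Sigma$ and $\Sigma_L^{(R)}\to\Sigma_L$ in norm, uniformly in $L$.

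The $n$th terms in the Neumann series of $\Sigma_L^{(R)}$ and $\Pi\Sigma^{(R)}\Pi$ are sums over paths of length at most $nR$. They agree except within distance $nR$ of the boundary of $\Lambda$, so their difference has rank $O(L^{D-1})$. Hence $\Sigma_L-\Pi\Sigma\Pi$ is negligible.

Likewise $\Sigma$ is a norm limit of finite-range convolutions, so its symbol is continuous. Acting on $e^{ik\cdot x}v$ shows that the symbol of $1+\Sigma^{(R)}$ is given by Eq. (5), with $\mathcal P_k$ replaced by $\hat P^R(k+\kappa)Q$. This operator converges strongly to $\mathcal P_k$ for every $k$, because $\hat P^R\to\hat P$ boundedly almost everywhere and $\kappa$ has absolutely continuous spectrum on the range of $Q$. Hence the symbol of $\Sigma$ is $\sigma-1$.

## Appendix C: Series expansion

With $P^R$ in place of $P$, each order in $\lambda$ of $\mathbb E\mathcal T$ is a finite sum over walks. A walk visiting $j$ distinct sites has weight $p^j$. Walks on one site sum to $p\theta$, where $\theta=\lambda[1+\lambda P(0)]^{-1}$. For $m=1$, walks on two sites form geometric series, and the symbol of $\mathbb E\mathcal T$ is

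$$p\theta+p^2\big[-\theta^2(\hat P(k)-\rho)+J(k)\big]+O(p^3),$$

$$J(k)=\sum_{r\ne0}\frac{\theta^3|P(r)|^2\,[1-\theta P(r)e^{-ik\cdot r}]}{1-\theta^2|P(r)|^2}.$$

Now solve Eq. (14) for $\Sigma$ and let $R\to\infty$ order by order in $\lambda$. We obtain $\sigma=1+p\theta+O(p^2)$ and, for $m=1$,

$$u=p\theta+p^2\big[(\rho-\tfrac12)\theta^2+J(k)\big]+O(p^3).$$

The first-order formula extends to all real $w$ by the joint analyticity proved in Sec. IV.

Consider the half-filled chain or square lattice, with $k$ on the Fermi surface. Put $\xi=\tanh(w/2)$, so that $\theta=2\xi$, and put $j_r=2|P(r)|$ for $r\ne0$. The nonzero values are $j_r=2/(\pi|r|)$ for odd $r$ in $1D$, and $j_r=4/(\pi^2|r_1^2-r_2^2|)$ for odd $r_1+r_2$ in $2D$. In the latter case $r_1+r_2$ and $r_1-r_2$ run independently over the odd integers. Hence

$$\sum_rj_r^2=1,\qquad\sum_rj_r^4=3^{-D}.$$

Since $j_r\le2/\pi$, the second-order formula also extends to all real $w$. By Eq. (26) only its odd part in $\xi$ survives:

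$$u(w,q)=2q\xi+2q^2\sum_r\frac{\xi^3j_r^2}{1-\xi^2j_r^2}+O(q^3).\tag{C1}$$

The spectral measure of $\omega_0\mathcal P_k\omega_0$ in the vector $\omega_0$ has mass $q$ and first moment $q(1-q)/2$. For $w>0$, Jensen's inequality in Eq. (5) gives the Hashin–Shtrikman bound [10]

$$\sigma\ge\frac{1+q\xi}{1-q\xi}.$$

Together with oddness, this shows that $w(u-2q\xi)\ge0$ for all real $w$. Fatou's lemma therefore applies to the remainder in Eq. (23). Using Eqs. (22) and (C1) and $d\lambda/\lambda^2=d\xi/(2\xi^2)$, we get

$$\limsup_{q\to0}\frac{f(1-q)-1+\frac32q}{q^2}\le\frac6{\pi^2}-\frac6{\pi^2}\sum_r\int_{-1}^1\frac{j_r^2\,\xi\operatorname{artanh}\xi}{1-\xi^2j_r^2}\,d\xi .$$

The integrals of $\xi\operatorname{artanh}\xi$ and $\xi^3\operatorname{artanh}\xi$ over $(-1,1)$ are $1$ and $2/3$. The sum is thus at least $1+\frac23\,3^{-D}$, which proves Eq. (31).

## Appendix D: A trial field for small $p$

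To prove Eq. (21) we build a field that vanishes on the selected sites whenever there are at most two of them.

Let $\hat g=\eta\hat P$, where $\eta\ge0$ is a nonzero smooth function supported in a small ball in the interior of $\Gamma$. The kernel $g$ is summable, and $\hat g$ vanishes on the Fermi surface. Fix $k$ on that surface and put $g_k(r)=e^{-ik\cdot r}g(r)$.

Every finite matrix $(g_k(x-y))_{x,y\in B}$ is strictly positive, because a nonzero trigonometric polynomial cannot vanish on a ball. For the Kitaev chain we apply this to $\hat\varphi_1+e^{ik/2}\hat\varphi_2$, which is a trigonometric polynomial in $k/2$. Since $g(r)\to0$, the inverse matrices are uniformly bounded for $|B|\le2$.

For a unit vector $v$, let $c_B$ solve $\sum_{y\in B}g_k(x-y)c_B(y)=v$ for all $x\in B$. Then

$$c_{\{y\}}(y)=c_0=g(0)^{-1}v,\qquad c_{\{y,y+r\}}(y)=c_0+d(r),$$

where $|d(r)|\le K\|g(r)\|$. Define

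$$\phi=-\sum_yg_k(-y)\,\omega_y\Big[c_0+\sum_{r\ne0}d(r)\,\omega_{y+r}\Big].$$

This vector lies in the range of $\hat g(k+\kappa)$, and it has mean zero because $\hat g(k)=0$. Hence $\phi\in\operatorname{Ran}\mathcal P_k$.

The field $\phi$ is a multilinear polynomial of degree two in the $\omega_y$, with no constant term and with absolutely summable coefficients. Minkowski's inequality gives $\mathbb E|\phi|^2\le Kp$.

By construction, $v+\phi=0$ if the origin and at most one other site are selected. Every monomial of $\omega_0(v+\phi)$ therefore contains three distinct sites, and $\mathbb E[\omega_0|v+\phi|^2]\le Kp^3$.

For $w>0$, Eq. (4) now gives $1\le\sigma\le1+Kp+Kp^3e^w$. We also have $\sigma\le1+p\lambda\le e^w$ from the choice $\phi=0$. Hence $\ln\sigma\le Kpw$ for $w\le1$, while for $w\ge1$

$$\ln\sigma\le Kp+\min(Kp^3e^w,w)\le Kp\,w\,e^{w/3}.$$

The same construction works for $1-P$, with the ball placed outside $\Gamma$, so Eq. (19) covers $w<0$. For the Kitaev chain we use in addition $|u|\le\max|u_\pm|$. This proves Eq. (21).
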